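\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defe}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{ov}[thm]{Overview}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathfrak h}
\newcommand{\ot}{\otimes}
\newcommand{\GGS}{\mathrm{GGS}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\AYBE}{\mathrm{AYBE}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[A short proof of Schedler's theorem]{A short proof of Schedler's
theorem on trigonometric solutions of the associative Yang-Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schedler determined which Belavin-Drinfeld $r$-matrices for
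$\mathfrak{gl}(n)$ lift to solutions of the associative Yang-Baxter
equation (AYBE), and identified the lift with a rescaled, Baxterized
Gerstenhaber-Giaquinto-Schack (GGS) matrix. We prove the whole theorem by
elementary linear algebra. Both directions come from one subalgebra of
$\mathrm{Mat}_n\times\mathrm{Mat}_n$. The GGS matrix gives a solution of the
AYBE because its graphs are translates of this subalgebra by a
one-parameter group. Conversely, a lift forces the subalgebra to exist, and
its diagonal idempotents exhibit the cyclic permutation in Schedler's
criterion.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=\mathrm{Mat}_n(\C)$, and let $r(u,v)$ be an $A\ot A$-valued function,
meromorphic near the origin of $\C^2$. This paper concerns the
\emph{associative Yang-Baxter equation} (AYBE),
\begin{multline}\label{aybe}
r^{12}(-u',v)\,r^{13}(u+u',v+v')-r^{23}(u+u',v')\,r^{12}(u,v)\\
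+r^{13}(u,v+v')\,r^{23}(u',v')=0,
\end{multline}
which goes back to Aguiar \cite{Ag1} for constant $r$ and to Polishchuk
\cite{P1} in this form. An \emph{associative $r$-matrix} is a solution that
is also \emph{unitary}, meaning that $r^{21}(-u,-v)=-r(u,v)$. We call it a
\emph{lift} of $r_0$ if its expansion at $u=0$ reads
\begin{equation}\label{laur}
r(u,v)=\frac{1\ot1}{u}+r_0(v)+u\,r_1(v)+u^2r_2(v)+\cdots.
\end{equation}
Then $r_0$ satisfies the classical Yang-Baxter equation (CYBE), and it is
natural to ask which CYBE solutions have lifts.

Schedler \cite{S2} settled this for the trigonometric solutions built from
constant Belavin-Drinfeld (BD) $r$-matrices. A lift exists exactly when the
BD triple is induced by a cyclic permutation of $\{1,\dots,n\}$ and the
continuous parameter matches that permutation. The lift is then unique, and
it is given by the quantum $R$-matrix of Gerstenhaber, Giaquinto, and Schack
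\cite{GGS}. His proof verifies the AYBE coefficient by coefficient, in
several cases. It obtains the necessary conditions from further coefficient
computations and a system of quadratic equations.

Polishchuk \cite{P2} extended the classification to all trigonometric CYBE
solutions. He too checks the AYBE by direct calculation, and he proves
completeness by combining Schedler's arguments with those of Belavin and
Drinfeld. The solutions were later constructed as Massey products, in Fukaya
categories of square-tiled surfaces \cite{LP} and for orders on a nodal
cubic \cite{P3}.

Here we prove Schedler's theorem without expanding the AYBE in coordinates
and without geometry. A tensor $y\in A\ot A$ defines an operator $Y$ on $A$,
and hence a subspace
\[
G(y)=\{(Yx,\,Yx-x)\mid x\in A\}\subset A\times A .
\]
For the functions that concern us, the AYBE says precisely that
\begin{equation}\label{mult}
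G(y(u))\cdot G(y(u'))\subset G(y(u+u')).
\end{equation}
For the GGS matrix we find $G(y(u))=D(u)I$, where $I$ is a subalgebra of
pairs of block triangular matrices and $D(u)$ is a one-parameter group
normalizing $I$. This makes \eqref{mult} evident. In the other direction,
any lift yields a subalgebra of $A\times A$. Its diagonal part is an
$n$-dimensional unital subalgebra of $\C^n\times\C^n$, and counting
idempotents shows that it is the graph of a permutation. This is the
required cyclic permutation.

\begin{rem}
The closest earlier work is \cite{P3}. Our $I$ is one of the subalgebras
$I(\mathbf P_1,\mathbf P_2,\phi)$ that Polishchuk uses there as gluing data
at the node. Before that, Mudrov \cite{Mu} used such subalgebras to solve
the quantum Yang-Baxter equation for a smaller class of triples. Their Lie
counterparts underlie the BD classification \cite{BD,STS}. What we add is
the direct passage, in both directions, between lifts and this subalgebra.
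We treat only the solutions considered in \cite{S2}, not the larger class
of \cite{P2,LP,P3}.
\end{rem}

\begin{rem}
Operator forms of the AYBE appear in \cite{Ag2,OS}. The one used here is
the identity defining a Rota-Baxter family of weight $-1$ \cite{EGP}, and
\eqref{mult} is the family version of Atkinson's description of Baxter
operators by subalgebras \cite{At}. The removal of the variable $v$ in Lemma
\ref{oplem} is Schedler's Baxterization argument \cite{S2} in operator form.
Uniqueness of lifts, and the case $k=1$ of \eqref{rec}, are due to
Polishchuk \cite{P1}. Everything we use is proved below.
\end{rem}

\section{Background}

\begin{ov}
We fix notation and record the formulas for the BD and GGS matrices. Only
the formulas are needed: we never use that these matrices satisfy the
classical or quantum Yang-Baxter equation.
\end{ov}

\subsection{Belavin-Drinfeld triples}

Write $\h\subset A$ for the diagonal matrices and $e_i$ for the functional
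on $\h$ that reads off the $i$-th entry. Put
\[
\pr(x)=x-\tfrac1n\tr(x)1,\qquad P=\sum_{i,j}e_{ij}\ot e_{ji},\qquad
P^0=\sum_ie_{ii}\ot e_{ii}.
\]
For a root $\alpha=e_i-e_j$ put $e_\alpha=e_{ij}$ and $|\alpha|=|i-j|$. The
root is positive if $i<j$, and the simple roots are $\alpha_i=e_i-e_{i+1}$.

A \emph{BD triple} $(\Gamma_1,\Gamma_2,T)$ consists of two sets of simple
roots and a bijection $T:\Gamma_1\to\Gamma_2$ that respects the standard
inner product and has no periodic points. By additivity, $T$ extends to a
bijection between the positive roots spanned by $\Gamma_1$ and those spanned
by $\Gamma_2$. If $\beta=T^m\alpha$ with $m\ge1$, we write
$\alpha\prec\beta$ and $O(\alpha,\beta)=m$. In that case $T^m$ maps the
string of simple roots making up $\alpha$ onto the string making up $\beta$.
Let $c(\alpha,\beta)=|\alpha|-1$ if it reverses their order, and
$c(\alpha,\beta)=0$ otherwise. The triple \emph{preserves orientation} if
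$c$ is identically zero.

A \emph{continuous parameter} for the triple is a tensor $s\in\h\wedge\h$
with
\begin{equation}\label{seq}
[(\alpha-T\alpha)\ot1]\,s=\tfrac12[(\alpha+T\alpha)\ot1]\,P^0
\qquad(\alpha\in\Gamma_1).
\end{equation}
The CYBE solution that Belavin and Drinfeld \cite{BD} attach to these data is
\begin{equation}\label{rts}
r_{T,s}=s+\tfrac12P^0+\sum_{\alpha>0}e_{-\alpha}\ot e_\alpha
+\sum_{\alpha\prec\beta}(-1)^{c(\alpha,\beta)}
(e_{-\alpha}\ot e_\beta-e_\beta\ot e_{-\alpha}).
\end{equation}
Visibly $r_{T,s}+r_{T,s}^{21}=P$.

\subsection{The spectral parameter}

Put $f(v)=e^v/(1-e^v)$. This function satisfies
\begin{equation}\label{feq}
f(v)+f(-v)=-1,\qquad f(v+v')\bigl(1+f(v)+f(v')\bigr)=f(v)f(v').
\end{equation}
The trigonometric CYBE solution that we wish to lift is
\[
\hat r_{T,s}(v)=\frac{r_{T,s}+e^vr_{T,s}^{21}}{1-e^v}=r_{T,s}+f(v)P .
\]

\subsection{The GGS quantization}

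Throughout, $q=e^{u/2}$ and $q^x=e^{ux/2}$. For positive roots, write
$e_i-e_j\lessdot e_k-e_l$ when $j=k$. With square brackets denoting truth
values ($1$ or $0$), define for $\alpha\prec\beta$
\begin{multline*}
\PS(\alpha,\beta)=\tfrac12[\alpha\lessdot\beta]+\tfrac12[\beta\lessdot\alpha]\\
+[\exists\gamma:\alpha\prec\gamma\prec\beta,\ \alpha\lessdot\gamma]
+[\exists\gamma:\alpha\prec\gamma\prec\beta,\ \gamma\lessdot\alpha].
\end{multline*}
The GGS matrix \cite{GGS,S1} is $R_\GGS(q)=q^sMq^s$, where
\begin{multline}\label{ggs}
M=\sum_{i,j}q^{\delta_{ij}}e_{ii}\ot e_{jj}
+(q-q^{-1})\sum_{\alpha>0}e_{-\alpha}\ot e_\alpha\\
+(q-q^{-1})\sum_{\alpha\prec\beta}(-1)^{c}
\bigl(q^{-c-\PS}e_{-\alpha}\ot e_\beta-q^{c+\PS}e_\beta\ot e_{-\alpha}\bigr),
\end{multline}
with $c$ and $\PS$ evaluated at $(\alpha,\beta)$. Its \emph{Baxterization}
is
\begin{equation}\label{bax}
R_{\mathrm{BGGS}}(q,v)=R_\GGS(q)+(q-q^{-1})f(v)P.
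\end{equation}

\section{Statement of the main theorem}

\begin{ov}
We state Schedler's theorem with its parts numbered as in \cite{S2}. Our
$\sigma$ is called $\tilde T$ there.
\end{ov}

\begin{defe}\label{assoc}
An $n$-cycle $\sigma$ on $\{1,\dots,n\}$ is \emph{compatible} with a BD
triple if $\sigma(i)=j$ and $\sigma(i+1)=j+1$ whenever $T\alpha_i=\alpha_j$.
A triple is \emph{associative} if it preserves orientation and has a
compatible $n$-cycle. Given $\sigma$, we define $O(i,j)\in\{0,\dots,n-1\}$
by $\sigma^{O(i,j)}i=j$.
\end{defe}

\begin{rem}\label{orient}
A triple with a compatible $\sigma$ automatically preserves orientation,
since $T\alpha_i=\alpha_j$ and $T\alpha_{i+1}=\alpha_k$ give
$k=\sigma(i+1)=j+1$. Moreover $T(e_i-e_j)=e_{\sigma i}-e_{\sigma j}$
whenever the left side is defined.
\end{rem}

\begin{thm}[Schedler \cite{S2}]\label{mt}
Fix a BD triple $(\Gamma_1,\Gamma_2,T)$ and a continuous parameter $s$, and
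put $s_0=(\pr\ot\pr)s$.

\emph{(1a)} The function $\hat r_{T,s}$ has a lift if and only if the triple
is associative and, for some compatible $\sigma$,
\begin{equation}\label{stp}
s_0=\sum_{i\ne j}\Bigl(\frac12-\frac{O(i,j)}n\Bigr)e_{ii}\ot e_{jj}.
\end{equation}

\emph{(1b)} Condition \eqref{stp} is equivalent to
\begin{equation}\label{tra}
[(e_i-e_{\sigma i})\ot1]\,s_0
=\tfrac12[(e_i+e_{\sigma i})\ot1]\,(\pr\ot\pr)P^0\qquad(1\le i\le n).
\end{equation}

\emph{(2a)} Under these conditions there is exactly one lift, namely
\begin{equation}\label{lift}
r(u,v)=\frac{e^v}{1-e^v}P+\frac{R_\GGS(e^{u/2})}{e^{u/2}-e^{-u/2}}.
\end{equation}

\emph{(2b)} Equivalently,
$r(u,v)=R_{\mathrm{BGGS}}(e^{u/2},v)/(e^{u/2}-e^{-u/2})$.

\emph{(3)} For any compatible $\sigma$ for which \eqref{stp} holds,
\begin{multline}\label{gqf}
R_\GGS(q)=q^{s-s_0}\biggl[\sum_{i,j}q^{1-2O(i,j)/n}e_{ii}\ot e_{jj}
+(q-q^{-1})\sum_{\alpha>0}e_{-\alpha}\ot e_\alpha\\
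+(q-q^{-1})\sum_{\alpha\prec\beta}
\bigl(q^{-2O(\alpha,\beta)/n}e_{-\alpha}\ot e_\beta
-q^{2O(\alpha,\beta)/n}e_\beta\ot e_{-\alpha}\bigr)\biggr]q^{s-s_0}.
\end{multline}
\end{thm}

\section{Proof of the main theorem}

\begin{ov}
We begin with part (3), which is a count of exponents. Next we show that
\eqref{lift} is a lift and that lifts are unique, which gives part (2) and
the ``if'' half of (1a). The rest of part (1) comes last.
\end{ov}

\subsection{Proof of Theorem \ref{mt}, part (3): the explicit GGS formula}

\begin{ov}
We express $\PS$ and the relevant coefficients of $s_0$ through the same two
signs, and these cancel.
\end{ov}

\begin{proof}[Proof of Theorem \ref{mt}, part (3)]
Since $R_\GGS=q^{s-s_0}(q^{s_0}Mq^{s_0})q^{s-s_0}$, we must identify
$q^{s_0}Mq^{s_0}$ with the bracket in \eqref{gqf}. Let $s_{ij}=-s_{ji}$ be
the coefficient of $e_{ii}\ot e_{jj}$ in $s_0$. By \eqref{stp},
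\begin{equation}\label{sgn}
s_{i,\sigma^pi}=\tfrac12\sgn p-p/n\qquad(|p|<n),
\end{equation}
where $\sgn0=0$. Multiplying by $q^{s_0}$ on both sides scales
$e_{ji}\ot e_{kl}$ by $q^{s_{jk}+s_{il}}$. This turns the first two sums in
\eqref{ggs} into the first two sums in \eqref{gqf}.

In the third sum $c=0$. Let $\alpha=e_i-e_j$ and $\beta=T^m\alpha=e_k-e_l$.
For $0\le p\le m$ the root $T^p\alpha=e_{\sigma^pi}-e_{\sigma^pj}$ is
positive, so $\sigma^pi\neq n$. As $\sigma$ is an $n$-cycle, $m<n$. Put
$d=O(i,j)$ and $d'=O(j,i)=n-d$. For $1\le p\le m$, the relation
$\alpha\lessdot T^p\alpha$ means $p=d$, and $T^p\alpha\lessdot\alpha$ means
$p=d'$. Hence
\[
\PS(\alpha,\beta)=1+\tfrac12\sgn(m-d)+\tfrac12\sgn(m-d').
\]
Since $k=\sigma^{m-d}j$ and $l=\sigma^{m-d'}i$, formula \eqref{sgn} gives
$s_{jk}+s_{il}=\PS(\alpha,\beta)-2m/n$. So $e_{-\alpha}\ot e_\beta$ ends up
with the factor $q^{-2m/n}$. By skew-symmetry, $e_\beta\ot e_{-\alpha}$ ends
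up with $q^{2m/n}$.
\end{proof}

\subsection{Proof of Theorem \ref{mt}, parts (2a) and (2b): existence and
uniqueness of the lift}

\begin{ov}
Lemma \ref{oplem} translates the AYBE into \eqref{mult}, and Lemma
\ref{graph} computes the graphs of the GGS matrix. Lemma \ref{uniq} gives
uniqueness.
\end{ov}

\begin{ntn}
The \emph{operator} of $y=\sum_\nu a_\nu\ot b_\nu\in A\ot A$ is
$Y(x)=\sum_\nu\tr(a_\nu x)\,b_\nu$. Thus the operator of $P$ is the identity.
The \emph{graph} of $y$ is the $n^2$-dimensional space
\[
G(y)=\{(Yx,Yx-x)\mid x\in A\}=\{(a,b)\in A\times A\mid Y(a-b)=a\}.
\]
For $x,z\in A$, let $\langle\,\cdot\,\rangle_{x,z}:A^{\ot3}\to A$ be the
linear map $a\ot b\ot c\mapsto\tr(ax)\tr(bz)\,c$. We write $\AYBE(r)$ for the
left side of \eqref{aybe}.
\end{ntn}

\begin{lemma}\label{oplem}
Let $y(u)$ be a meromorphic function with $y(u)+y^{21}(-u)=P$, and let $Y_u$
be its operator. Then $r(u,v)=y(u)+f(v)P$ is unitary. For $x,z\in A$, put
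$X=Y_u(x)$, $Z=Y_{u'}(z)$, and $w=Xz+xZ-xz$. Then
\begin{equation}\label{rb}
\langle\AYBE(r)\rangle_{x,z}=XZ-Y_{u+u'}(w),
\end{equation}
and, in the algebra $A\times A$,
\begin{equation}\label{prod}
(X,X-x)\,(Z,Z-z)=(XZ,\,XZ-w).
\end{equation}
Consequently $r$ satisfies the AYBE if and only if \eqref{mult} holds for
generic $u,u'$.
\end{lemma}

\begin{proof}
Unitarity follows from the first identity in \eqref{feq}, and \eqref{prod}
is immediate. If $k,l,k^{21}\in A\ot A$ have operators $K,L,K^*$, then
evaluation on pure tensors shows that
\begin{gather*}
\langle k^{12}l^{13}\rangle_{x,z}=L(xK^*(z)),\qquad
\langle l^{23}k^{12}\rangle_{x,z}=L(K(x)z),\\
\langle k^{13}l^{23}\rangle_{x,z}=K(x)L(z).
\end{gather*}
Abbreviate $f(v),f(v'),f(v+v')$ to $f,f',f''$, and $Y_{u+u'}$ to $W$. The
operator of $r^{21}(-u',v)$ is $1+f-Y_{u'}$. So the left side of \eqref{rb}
equals
\begin{multline*}
(W+f'')\bigl(x(z+fz-Z)\bigr)-(W+f')\bigl((X+fx)z\bigr)+(X+f''x)(Z+f'z)\\
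=XZ-W(w)+\bigl(f''(1+f+f')-ff'\bigr)xz,
\end{multline*}
and the last term vanishes by \eqref{feq}. Finally, the AYBE is equivalent
to the vanishing of \eqref{rb} for all $x,z$, and \eqref{rb} vanishes
exactly when the pair \eqref{prod} lies in $G(y(u+u'))$.
\end{proof}

Now fix a compatible $\sigma$ for which \eqref{stp} holds. For $\nu=1,2$,
divide $\{1,\dots,n\}$ into \emph{$\Gamma_\nu$-blocks} by joining $i$ to
$i+1$ whenever $\alpha_i\in\Gamma_\nu$. By compatibility, $\sigma$ carries
the $\Gamma_1$-blocks onto the $\Gamma_2$-blocks, preserving the order within
each block. Let $I$ be the set of pairs $(a,b)\in A\times A$ such that
\begin{itemize}
\item $a$ is block upper triangular for the $\Gamma_1$-blocks,
\item $b$ is block lower triangular for the $\Gamma_2$-blocks, and
\item $b_{\sigma i,\sigma j}=a_{ij}$ whenever $i$ and $j$ share a
$\Gamma_1$-block.
\end{itemize}
When block triangular matrices are multiplied, so are their diagonal blocks.
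Hence $I$ is a subalgebra. It has a basis consisting of the $n^2$ pairs
\begin{equation}\label{basis}
(e_{ii},e_{\sigma i,\sigma i}),\quad(e_\alpha,e_{T\alpha}),\quad
(e_{-T^{-1}\alpha},e_{-\alpha})\qquad(1\le i\le n,\ \alpha>0).
\end{equation}
Here and below, $e_{\pm T^m\alpha}$ means $0$ if $T^m\alpha$ is undefined.

Put $\lambda=e^{-u/n}$ and $y(u)=R_\GGS(q)/(q-q^{-1})$. Part (3) says that
$y=q^{s-s_0}\,y_\circ\,q^{s-s_0}$, where
\begin{multline}\label{y0}
y_\circ(u)=\sum_{i,j}\frac{\lambda^{O(i,j)}}{1-\lambda^n}\,e_{ii}\ot e_{jj}
+\sum_{\alpha>0}e_{-\alpha}\ot e_\alpha\\
+\sum_{\alpha\prec\beta}\bigl(\lambda^{O(\alpha,\beta)}e_{-\alpha}\ot e_\beta
-\lambda^{-O(\alpha,\beta)}e_\beta\ot e_{-\alpha}\bigr).
\end{multline}
Since $s$ is skew-symmetric, $s-s_0=\Phi\ot1-1\ot\Phi$ for a traceless
$\Phi\in\h$.

\begin{lemma}\label{graph}
Let $D(u)=(e^{-u\Phi},\,e^{-u/n}e^{-u\Phi})\in A\times A$. If $e^u\ne1$, then
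\[
G(y(u))=D(u)\,I=I\,D(u).
\]
\end{lemma}

\begin{proof}
By \eqref{y0}, the operator $Y_\circ$ of $y_\circ$ is given, for $\alpha>0$,
by
\begin{gather*}
Y_\circ(e_{ii})=\frac1{1-\lambda^n}\sum_{m=0}^{n-1}\lambda^m
e_{\sigma^mi,\sigma^mi},\\
Y_\circ(e_\alpha)=\sum_{m\ge0}\lambda^me_{T^m\alpha},\qquad
Y_\circ(e_{-\alpha})=-\sum_{m\ge1}\lambda^{-m}e_{-T^{-m}\alpha}.
\end{gather*}
These sums telescope to give $Y_\circ(a-\lambda b)=a$ for each pair $(a,b)$
in \eqref{basis}. Thus $(1,\lambda)I\subset G(y_\circ)$, and equality holds
because both spaces have dimension $n^2$.

Next let $g=q^\Phi$, so that $q^{s-s_0}=g\ot g^{-1}$. The operator of $y$ is
$x\mapsto g^{-1}Y_\circ(gxg)g^{-1}$. Letting $g$ act on $A\times A$ as
$(g,g)$, we get
\[
G(y)=g^{-1}G(y_\circ)\,g^{-1}=(1,\lambda)\,g^{-1}Ig^{-1}.
\]
Taking the trace of \eqref{seq} gives $\alpha(\Phi)=(T\alpha)(\Phi)$ for
$\alpha\in\Gamma_1$. So conjugation by $g$ rescales each pair in
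\eqref{basis}, and $g^{-1}Ig^{-1}=g^{-2}I=Ig^{-2}$. Since $(1,\lambda)$ is
central, the lemma follows.
\end{proof}

\begin{lemma}\label{uniq}
Let $r$ be an AYBE solution of the form \eqref{laur}. For every $k\ge1$,
\begin{equation}\label{rec}
r_k^{12}+k\,r_k^{13}+r_k^{23}
=r_0^{12}r_{k-1}^{13}+r_{k-1}^{13}r_0^{23}
-\sum_{p=0}^{k-1}r_p^{23}r_{k-1-p}^{12},
\end{equation}
where the superscripts $12$, $13$, $23$ carry the arguments $v$, $v+v'$,
$v'$. Moreover, $r_0$ determines $r$.
\end{lemma}

\begin{proof}
As $u'\to0$ in \eqref{aybe}, the poles cancel and leave
\[
\partial_ur^{13}(u)+r^{23}(u)\,r^{12}(u)
=r_0^{12}\,r^{13}(u)+r^{13}(u)\,r_0^{23}.
\]
The coefficient of $u^{k-1}$ is \eqref{rec}.

Suppose that two solutions with the same $r_0$ first differ in $r_k$, by
$t(v)\neq0$. Then \eqref{rec} with $v'=v$ gives
$t^{12}(v)+k\,t^{13}(2v)+t^{23}(v)=0$. If $\tau v^m$ is the leading term of
$t$ at $v=0$, we obtain $\tau^{12}+2^mk\,\tau^{13}+\tau^{23}=0$. Take the
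Hilbert-Schmidt inner product with $\tau^{13}$:
\[
\|(\mathrm{id}\ot\tr)\tau\|^2+2^mkn\,\|\tau\|^2
+\|(\tr\ot\mathrm{id})\tau\|^2=0 .
\]
This forces $\tau=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}, parts (2a) and (2b)]
The function \eqref{lift} is $y(u)+f(v)P$. Replacing $u$ by $-u$ inverts
$\lambda$, and
\[
\frac{\lambda^{O(i,j)}}{1-\lambda^n}+\frac{\lambda^{-O(j,i)}}{1-\lambda^{-n}}
=\delta_{ij}.
\]
So \eqref{y0} gives $y_\circ(u)+y_\circ^{21}(-u)=P$. The same identity holds
for $y$, because $F(u)=q^{s-s_0}$ satisfies $F^{21}(-u)=F(u)$ and $FPF=P$. By
Lemma \ref{graph},
\[
G(y(u))\,G(y(u'))=D(u)D(u')\,I\cdot I\subset D(u+u')\,I=G(y(u+u')).
\]
Lemma \ref{oplem} now shows that \eqref{lift} is an associative $r$-matrix.

At $u=0$ we have the expansions
\[
\frac{\lambda^{O(i,j)}}{1-\lambda^n}=\frac1u+\frac12-\frac{O(i,j)}n+\cdots,
\qquad F(u)=1\ot1+\frac u2(s-s_0)+\cdots.
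\]
Comparing \eqref{y0} with \eqref{rts} and \eqref{stp}, we find
$y(u)=(1\ot1)/u+r_{T,s}+\cdots$. Thus \eqref{lift} lifts $\hat r_{T,s}$, and
by Lemma \ref{uniq} it is the only lift. Part (2b) restates \eqref{lift} by
means of \eqref{bax}.
\end{proof}

\subsection{Proof of Theorem \ref{mt}, parts (1a) and (1b): recovering the
cycle}

\begin{ov}
After checking (1b), we build a subalgebra of $A\times A$ from any lift and
read off $\sigma$ from its idempotents.
\end{ov}

\begin{proof}[Proof of Theorem \ref{mt}, part (1b)]
As $(\pr\ot\pr)P^0=P^0-\frac1n1\ot1$, equation \eqref{tra} says that
\begin{equation}\label{tra2}
[(e_i-e_{\sigma i})\ot1]\,s_0=\tfrac12\pr(e_{ii}+e_{\sigma i,\sigma i})
\qquad(1\le i\le n).
\end{equation}
The functionals $e_i-e_{\sigma i}$ span the dual of $\pr(\h)$, so this has at
most one solution in $\pr(\h)\ot\pr(\h)$. The right side of \eqref{stp} has
coefficients $s_{ij}=\frac12(1-\delta_{ij})-O(i,j)/n$. All their row and
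column sums vanish, so it lies in that space. It solves \eqref{tra2} because
$O(i,j)-O(\sigma i,j)=1-n\delta_{ij}$, whence
$s_{ij}-s_{\sigma i,j}=\frac12(\delta_{ij}+\delta_{\sigma i,j})-\frac1n$.
\end{proof}

Now let the BD triple and the parameter $s$ be arbitrary. Let $Y$ be the
operator of $r_{T,s}$. By \eqref{rts},
\begin{equation}\label{Y}
Y(e_{ii})=(e_i\ot1)s+\tfrac12e_{ii},\qquad
Y(e_\alpha)=\sum_{m\ge0}e_{T^m\alpha}\quad\text{for simple }\alpha.
\end{equation}
Define
\begin{align*}
J&=\C(1,1)\oplus\{(Yx,Yx-x)\mid\tr x=0\}\\
&=\{(a,b)\in A\times A\mid\tr a=\tr b,\ \ Y(a-b)-a\in\C1\}.
\end{align*}

\begin{lemma}\label{sub}
If $\hat r_{T,s}$ has a lift, then $J$ is a subalgebra of $A\times A$.
\end{lemma}

\begin{proof}
Regard $\hat r_{T,s}$ as a function that is constant in $u$. For $k=1$,
equation \eqref{rec} reads
$\AYBE(\hat r_{T,s})=r_1^{12}+r_1^{13}+r_1^{23}$. Apply
$\langle\,\cdot\,\rangle_{x,z}$ with $x$ and $z$ traceless. This kills
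$r_1^{13}$ and $r_1^{23}$ and sends $r_1^{12}$ into $\C1$. So Lemma
\ref{oplem}, with $y=r_{T,s}$, gives $XZ-Y(w)\in\C1$. Also $\tr w=0$, since
$r_{T,s}+r_{T,s}^{21}=P$ means that $\tr(Xz)+\tr(xZ)=\tr(xz)$. Hence the
product \eqref{prod} lies in $J$. The remaining summand $\C(1,1)$ is spanned
by the unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}, part (1a)]
The ``if'' half was proved with part (2a). Suppose that a lift exists, so
that $J$ is a subalgebra.

\emph{The permutation.} Since $Y(\h)\subset\h$, the algebra
$J\cap(\h\times\h)$ has dimension $1+(n-1)=n$. As a unital subalgebra of
$\h\times\h\cong\C^{2n}$, it is spanned by $n$ nonzero orthogonal idempotents
$(a_\nu,b_\nu)$ with sum $(1,1)$. We have
$\operatorname{rank}a_\nu=\tr a_\nu=\tr b_\nu=\operatorname{rank}b_\nu$. These
$n$ ranks are positive and add up to $n$, so each equals $1$. The idempotents
are therefore
\[
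\pi_i=(e_{ii},e_{\sigma i,\sigma i})\qquad(1\le i\le n)
\]
for a permutation $\sigma$. Summing the $\pi_i$ over an orbit of $\sigma$
gives an element $(a,a)\in J$. By the definition of $J$, the matrix $a$ is
scalar. So the orbit is all of $\{1,\dots,n\}$, and $\sigma$ is an $n$-cycle.

\emph{Compatibility.} Let $T\alpha_i=\alpha_j$. By \eqref{Y}, the pair
$\xi=(e_{i,i+1},e_{j,j+1})$ lies in $J$, whereas $(e_{i,i+1},0)$ does not.
But $J$ contains
\[
\pi_i\,\xi\,\pi_{i+1}
=(e_{i,i+1},\ \delta_{\sigma(i),j}\,\delta_{\sigma(i+1),j+1}\,e_{j,j+1}).
\]
Hence $\sigma(i)=j$ and $\sigma(i+1)=j+1$. By Remark \ref{orient}, the triple
is associative.

\emph{The parameter.} By \eqref{Y}, the statement $\pi_i\in J$ reads
\[
[(e_i-e_{\sigma i})\ot1]\,s-\tfrac12(e_{ii}+e_{\sigma i,\sigma i})\in\C1 .
\]
Applying $\pr$ gives \eqref{tra2}, and hence \eqref{stp} by part (1b).
\end{proof}

All parts of Theorem \ref{mt} are now established.

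\begin{rem}
The last proof used the lift only through Lemma \ref{sub}. So
$\hat r_{T,s}$ has a lift if and only if $J$ is closed under multiplication.
Also, Lemmas \ref{uniq} and \ref{sub} did not use the unitarity of $r(u,v)$.
So every AYBE solution of the form \eqref{laur} with $r_0=\hat r_{T,s}$ is
automatically unitary.
\end{rem}

\begin{thebibliography}{GGS}

\bibitem[Ag1]{Ag1} M.~Aguiar, \emph{Infinitesimal Hopf algebras}, Contemp.
Math. \textbf{267} (2000), 1--29.

\bibitem[Ag2]{Ag2} M.~Aguiar, \emph{Pre-Poisson algebras}, Lett. Math. Phys.
\textbf{54} (2000), 263--277.

\bibitem[At]{At} F.~V.~Atkinson, \emph{Some aspects of Baxter's functional
equation}, J. Math. Anal. Appl. \textbf{7} (1963), 1--30.

\bibitem[BD]{BD} A.~A.~Belavin and V.~G.~Drinfeld, \emph{Triangle equations
and simple Lie algebras}, Soviet Sci. Rev. Sect. C \textbf{4} (1984),
93--165.

\bibitem[EGP]{EGP} K.~Ebrahimi-Fard, J.~M.~Gracia-Bond\'{\i}a, and F.~Patras,
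\emph{A Lie theoretic approach to renormalization}, Comm. Math. Phys.
\textbf{276} (2007), 519--549.

\bibitem[GGS]{GGS} M.~Gerstenhaber, A.~Giaquinto, and S.~D.~Schack,
\emph{Construction of quantum groups from Belavin-Drinfeld infinitesimals},
Israel Math. Conf. Proc. \textbf{7} (1993), 45--64.

\bibitem[LP]{LP} Y.~Lekili and A.~Polishchuk, \emph{Associative Yang-Baxter
equation and Fukaya categories of square-tiled surfaces}, arXiv:1608.08992.

\bibitem[Mu]{Mu} A.~Mudrov, \emph{Associative triples and Yang-Baxter
equation}, arXiv:math/0003050.

\bibitem[OS]{OS} A.~Odesskii and V.~Sokolov, \emph{Pairs of compatible
associative algebras, classical Yang-Baxter equation and quiver
representations}, arXiv:math/0611200.

\bibitem[P1]{P1} A.~Polishchuk, \emph{Classical Yang-Baxter equation and the
$A_\infty$-constraint}, Adv. Math. \textbf{168} (2002), 56--95;
arXiv:math/0008156.

\bibitem[P2]{P2} A.~Polishchuk, \emph{Massey products on cycles of projective
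lines and trigonometric solutions of the Yang-Baxter equations},
arXiv:math/0612761.

\bibitem[P3]{P3} A.~Polishchuk, \emph{Geometrization of trigonometric
solutions of the associative and classical Yang-Baxter equations},
arXiv:2006.06101.

\bibitem[S1]{S1} T.~Schedler, \emph{Proof of the GGS conjecture}, Math. Res.
Lett. \textbf{7} (2000), 801--826.

\bibitem[S2]{S2} T.~Schedler, \emph{Trigonometric solutions of the
associative Yang-Baxter equation}, Math. Res. Lett. \textbf{10} (2003),
301--321; arXiv:math/0212258.

\bibitem[STS]{STS} M.~A.~Semenov-Tian-Shansky, \emph{What is a classical
$r$-matrix?}, Funct. Anal. Appl. \textbf{17} (1983), 259--272.

\end{thebibliography}

\end{document}
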